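\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\CV}{\mathsf{CV}}
\newcommand{\ts}{\tau^\star}
\newcommand{\hl}{\widehat\lambda}
\newcommand{\hs}{\widehat s}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\nk}[1]{|#1|_K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf Sharp Robustness of Cross-Validated Causal Inference under Arbitrary Observational Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cross-validated causal inference (CVCI) blends an experimental loss with an observational loss and chooses the weight by $K$-fold cross-validation. It is known to have squared error of order $1/N$ in the experimental sample size $N$ if the observational loss is smooth and strongly convex and $K$ is somewhat smaller than $\sqrt N$. We determine what happens without these restrictions. For sample means and similar estimators, CVCI is always within $2\sqrt2-1$ standard errors of the experimental estimate, for every loss, every $K$ and every dataset. For asymptotically linear estimators, the worst-case mean squared error has exact order $1/N+K^2/N^2$. This holds for all $K\ge2$ with convex losses, and for all $K\ge3$ with arbitrary losses and a bounded causal parameter. With two folds and a nonconvex loss, the order deteriorates to $N^{-1/2}$. A jackknife modification has rate $1/N$ in every case. We also find exact asymptotic constants, including the worst-case risk ratio $3+4/\sqrt\pi$ for many folds.
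\end{abstract}

\section{Introduction}

We study how much accuracy can be lost when observational data are used to sharpen an experimental estimate of the average treatment effect (ATE). The experimental estimate is valid but noisy, and the observational data may be confounded to an unknown degree. \citet{yang} proposed CVCI for this situation. It fits a model to a weighted sum of an experimental and an observational loss, and selects the weight by comparing the fitted effect with estimates from held-out experimental folds.

Their main result (Theorem 6.2) bounds the squared error by $C\log(1/\delta)/N$ with probability $1-\delta$, whatever the observational bias. It requires an observational loss that is strongly convex with bounded second and third derivatives, and $C$ depends on these bounds. It also requires
\begin{equation}\label{eq:old}
\sqrt N\ge C K\big(\log^{1.5}K+\log^{0.5}(1/\delta)\big).
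\end{equation}
These conditions exclude the lasso and Huber losses. They also exclude neural networks, which that paper suggests as outcome models, and leave-one-out cross-validation, which it uses in simulations.

A sample mean shows why the loss should matter little. When a held-out mean is high, the corresponding training mean is low. For any loss, the fitted effect is a nondecreasing function of the training mean. The fits therefore cannot follow the held-out means, and the best they can do is stay constant across folds. This lowers the cross-validation objective by roughly twice the variance of the experimental estimate. Fits that lie much more than $\sqrt2$ standard errors from that estimate lose more than they gain, and are rejected.

We make three contributions. First, we turn this argument into a deterministic inequality with the best constant (Theorem~\ref{thm:add}). Second, for general experimental estimators we find the worst-case rate over the whole range of $K$, with matching lower bounds (Theorems~\ref{thm:cvx} and~\ref{thm:any}). Third, we compute exact asymptotic constants, both for arbitrary losses and for smooth strongly convex ones (Theorem~\ref{thm:const}). The rates are summarized below.

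\begin{center}\small
\begin{tabular}{llll}
\toprule
Experimental estimator & Observational loss & Folds & Worst-case MSE\\
\midrule
additive, unbiased & arbitrary & $2\le K\le N$ & $\le 8\times$ its variance\\
asymptotically linear & convex & $2\le K\le N$ & $\asymp 1/N+K^2/N^2$\\
asymptotically linear & arbitrary, bounded effect & $3\le K\le N$ & $\asymp 1/N+K^2/N^2$\\
asymptotically linear & arbitrary, bounded effect & $K=2$ & $\asymp N^{-1/2}$\\
\bottomrule
\end{tabular}
\end{center}

\section{Setting}

The experimental observations $X_1,\dots,X_N$ are i.i.d., and $\ts$ is the ATE in their population. They are divided into fixed folds $B_1,\dots,B_K$ of size $n=N/K$, where $K\ge2$. An experimental estimator assigns to each nonempty $I\subseteq[N]$ an estimate $\widehat\tau_I$ computed from $(X_i)_{i\in I}$. The full, training and held-out estimates are
\[
x=\widehat\tau_{[N]},\qquad x_k=\widehat\tau_{[N]\setminus B_k},\qquad y_k=\widehat\tau_{B_k}.
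\]

The observational data enter through a \emph{loss}. By this we mean a set $\Theta$ of models, a causal parameter $\beta:\Theta\to\R$ and a function $L:\Theta\to\R$. The loss is \emph{convex} if $\Theta$ is a convex subset of a vector space, $\beta$ is affine and $L$ is convex.

Unless it is called nonrandom, a loss may depend on all the data, including the experimental sample. This covers the LaLonde analysis of \citet{yang}, in which the two samples share their treated units. Nonrandom losses correspond to conditioning on an independent observational sample.

\section{The CVCI Estimator}

For $\lambda\in(0,1]$ and $\xi\in\R$, let
\[
p_\lambda(\xi)=\beta(\widehat\theta),\qquad
\widehat\theta\in\operatorname*{arg\,min}_{\theta\in\Theta}\big\{(1-\lambda)(\beta(\theta)-\xi)^2+\lambda L(\theta)\big\}.
\]
As in \citet{yang}, weight zero returns the experimental estimate: $p_0(\xi)=\xi$. Let $\Lambda\subseteq[0,1]$ be a set of candidate weights containing $0$.

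\paragraph{Step 1.} Choose $\hl\in\Lambda$ to minimize $\CV(\lambda)=K^{-1}\sum_k\big(y_k-p_\lambda(x_k)\big)^2$.

\paragraph{Step 2.} Report $T=p_{\hl}(x)$.

\medskip
We assume that the minimizers exist and are chosen measurably. Ties in the definition of $p_\lambda$ are broken by a rule that depends only on the objective, so $p_1$ is constant. In our examples, ties go to the smaller $\beta$.

\section{Theory}

\subsection{A deterministic bound for additive estimators}

Call the estimates \emph{additive} if $x=K^{-1}\sum_jy_j$ and $x_k=(K-1)^{-1}\sum_{j\ne k}y_j$ for all $k$. Examples are sample means, inverse propensity weighted and augmented estimators with fixed nuisance functions, and the difference in means when all folds have the same number of treated units. Define
\[
\hs^{\,2}=\frac{\sum_k(y_k-x)^2}{K(K-1)},\qquad
c_K=\sqrt{\frac{K}{2(K-1)}}\Big(\sqrt{K^2+3K-2}-K+1\Big).
\]

\begin{theorem}[Deterministic robustness]\label{thm:add}
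For additive estimates, every loss and every $K\ge2$,
\[
|T-x|\le c_K\,\hs\le(2\sqrt2-1)\,\hs .
\]
The constant $c_K$ cannot be lowered for any $K$ and any finite $\Lambda$ that meets $(0,1)$. If the $y_k$ are uncorrelated with mean $\ts$ and finite variance, then
\[
\E(T-\ts)^2\le(1+c_K)^2\operatorname{Var}(x)\le8\operatorname{Var}(x).
\]
\end{theorem}

The proof is in Section~\ref{pf:add}. The first inequality needs no probability model.

\subsection{The worst-case rate for general estimators}

Write $\|\cdot\|_r$ for the $L^r$ norm of a random variable. We use the following condition on the experimental estimator.

\medskip\noindent\textbf{(Lin)} There are a constant $B$ and a function $h$ with $\E h(X_1)=0$ such that, for all nonempty $I$ and all $r\ge1$,
\[
\|h(X_1)\|_r\le B\sqrt r,\qquad \|\widehat\tau_I-\ts\|_r\le B\sqrt{r/|I|},\qquad \|R_I\|_r\le Br/|I|,
\]
where $R_I=\widehat\tau_I-\ts-|I|^{-1}\sum_{i\in I}h(X_i)$.

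\medskip
This is a moment version of Assumption (LinATE) of \citet{yang}. Let $\sigma^2=\E h(X_1)^2$. Let $b=K^{-1}\sum_k\E y_k-\ts$ be the bias of the held-out estimates, so that $|b|\le BK/N$.

\begin{theorem}[Convex losses]\label{thm:cvx}
Assume (Lin). There is an absolute constant $C$ such that the following hold for all $2\le K\le N$.
\begin{enumerate}
\item[(a)] For every convex loss and every $\delta\in(0,1/2)$, with probability at least $1-\delta$,
\[
|T-\ts|\le2|b|+CB\sqrt{\log(1/\delta)/N}.
\]
Moreover, $\|T-\ts\|_2\le2|b|+CB/\sqrt N$.
\item[(b)] If $1\in\Lambda$, then every convex loss with $p_1\equiv\ts+b$ gives $\|T-\ts\|_2\ge|b|-CB/\sqrt N$.
\end{enumerate}
\end{theorem}

See Section~\ref{pf:cvx} for the proof. For any estimator satisfying (Lin), CVCI on $\Lambda=[0,1]$ thus has error $O(N^{-1/2})$ uniformly over convex losses \emph{if and only if} $b=O(N^{-1/2})$. This always holds for $K=O(\sqrt N)$, and it holds for every $K$ if the held-out estimates are unbiased. Part (a) implies Theorem 6.2 of \citet{yang} under their own assumptions (Section~\ref{pf:recover}). Its constant does not depend on the loss, and $\delta$ is not tied to $K$ or $N$.

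Without convexity, $p_\lambda$ can jump, and the refit in Step 2 may land far from the fits that were validated. The next theorem identifies when this matters. Call the estimator \emph{symmetric} if $\widehat\tau_I$ is invariant under permutations of $(X_i)_{i\in I}$. Let $\mathcal L_D$ be the class of all losses with $|\beta(\theta)-\ts|\le D$ on $\Theta$.

\begin{theorem}[Arbitrary losses]\label{thm:any}
Let the estimator be symmetric and satisfy (Lin) with $\sigma>0$.
\begin{enumerate}
\item[(a)] There is $C=C(B,\sigma,D)$ such that, for every loss in $\mathcal L_D$,
\[
\E(T-\ts)^2\le
\begin{cases}
C\,(1/N+K^2/N^2), & 3\le K\le N,\\
C/\sqrt N, & K=2.
\end{cases}
\]
\item[(b)] Both bounds are sharp. Let the $X_i$ be uniform on $\{-1,1\}$, with $\ts=0$ and $\widehat\tau_I=|I|^{-1}(\sum_{i\in I}X_i-3)$, and let $\Lambda=[0,1]$. There is an absolute $c>0$ such that, for all $N$ and $K$, some nonrandom convex loss in $\mathcal L_5$ gives $\E T^2\ge c(1/N+K^2/N^2)$. For $K=2$, some nonrandom loss in $\mathcal L_5$ gives $\E T^2\ge c/\sqrt N$.
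\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:any}, and it uses symmetry only for $K\le3$. The theorem says that the rate $1/N$ is guaranteed for all losses exactly in the range $3\le K\lesssim\sqrt N$.

The condition $\sigma>0$ cannot be dropped. Take $K\ge3$, $\ts=0$, $\widehat\tau_I=-1/|I|$, $\Lambda=\{0,1/2\}$ and $\Theta=\{-1/n,1\}$ with $\beta(\theta)=\theta$. Choose $L$ so that $p_{1/2}$ jumps between $x_k=-1/(N-n)$ and $x=-1/N$. Then $\CV(1/2)=0<\CV(0)$ and $T=1$.

Both failures, at $K=2$ and at $K\gg\sqrt N$, can be repaired by validating against jackknife pseudo-values \citep{tukey}.

\begin{corollary}[Jackknife CVCI]\label{cor:jack}
Let $d_k=x_k-K^{-1}\sum_jx_j$. In Step 1, replace $x_k$ by $x+d_k$ and $y_k$ by $x-(K-1)d_k$. For every estimator, every loss and every $K\ge2$, the resulting estimate $T^{\rm jack}$ satisfies
\[
|T^{\rm jack}-x|\le c_K\Big(\frac{K-1}K\sum_kd_k^2\Big)^{1/2}.
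\]
Under (Lin), $\E(T^{\rm jack}-\ts)^2\le CB^2/N$ with an absolute constant $C$.
\end{corollary}

See Section~\ref{pf:add} for the proof.

\subsection{Exact constants}

Fix $0<b_2\le B_2$ and $B_3>0$. Let $\mathcal S$ consist of the nonrandom losses with $\Theta=\R^d$, $\beta(\theta)=\theta_1$, $b_2I\preceq\nabla^2L\preceq B_2I$ and $\|\nabla^3L\|_{\rm op}\le B_3$. These are the derivative conditions of \citet{yang}, imposed on an unconstrained parameter space. Define
\[
\psi_K(t,s)=t\min\Big\{1,\frac{Ks^2}{(K-1)t^2+s^2}\Big\}.
\]
This shrinkage rule appears in their analysis of the Gaussian model without covariates (proof of Proposition 6.1).

\begin{theorem}[Worst-case risk ratios]\label{thm:const}
Fix a distribution and a symmetric estimator satisfying (Lin) with $\sigma>0$, and let $N\to\infty$.
\begin{enumerate}
\item[(a)] Fix $D>0$ and $\Lambda\ne\{0\}$. If $K\to\infty$ and $K=o(\sqrt N)$, then
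\[
\frac N{\sigma^2}\sup_{\mathcal L_D}\E(T-\ts)^2\longrightarrow3+\frac4{\sqrt\pi}\approx5.26 .
\]
If $\Lambda$ is finite and meets $(0,1)$, the supremum over nonrandom losses in $\mathcal L_D$ has the same limit.
\item[(b)] If $K$ is fixed and $\Lambda=[0,1]$, then
\[
\frac N{\sigma^2}\sup_{\mathcal S}\E(T-\ts)^2\longrightarrow\sup_{\mu\in\R}\E\big(Z+\psi_K(\mu-Z,S)\big)^2,
\]
where $Z\sim\mathcal N(0,1)$ and $S=(\chi^2_{K-1}/(K-1))^{1/2}$ are independent.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:const}. Since $|\psi_K(t,s)|\le s$, the limit in (b) is at most $2+2\sqrt{2/\pi}<3.6$. Smoothness and strong convexity therefore improve the constant, although for $K\ge3$ they do not improve the rate.

\section{Related Work}

The closest work is \citet{yang}, which introduced the estimator and proved the robustness theorem that we strengthen. Its proof uses Taylor expansions of the fits. Validation against a held-out benchmark estimate goes back to \citet{brookhart}. \citet{rothenhausler} studies the $K$-fold version for fixed $K$ and finitely many asymptotically linear candidates.

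\citet{adusumilli} show that ridge and lasso estimators tuned by leave-one-out cross-validation behave asymptotically like estimators tuned by Stein's unbiased risk estimate. Theorem~\ref{thm:const}(b) is in the same spirit, for a fixed number of folds and uniformly over losses. The threshold of $\sqrt2$ standard errors is the familiar one for that risk estimate and for Mallows's $C_p$.

For the combination of two given estimates, \citet{oberst} bound the worst-case risk of a plug-in weighted average. \citet{bickel} and \citet{armstrong} study the optimal trade-off between worst-case risk and gains under small bias. Those results concern specific rules, whereas ours hold over all losses that a user might supply. The monotonicity of proximal maps, on which our proofs rest, is classical \citep{moreau,rockafellar}.

\section{Discussion}

The upper bounds in Theorems~\ref{thm:add} and~\ref{thm:any} use only that $p_{\hl}$ is nondecreasing and that $\CV(\hl)\le\CV(0)$. Global optimization is therefore unnecessary. For each $\lambda$, one may obtain $K+1$ candidate models from any optimizer, and then let each of the $K+1$ objectives select its best candidate. This amounts to using a finite $\Theta$, and the bounds still hold.

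We have not determined every constant. For nonrandom losses outside $\mathcal S$, Theorem~\ref{thm:const} gives the exact constant only when $K\to\infty$ and the grid is finite. For fixed $K$, or for $\Lambda=[0,1]$, we know the exact rate, but the best constant over such losses remains open.

\begin{thebibliography}{99}\small
\bibitem[Adusumilli et al.(2026)]{adusumilli} K. Adusumilli, M. Kasy and A. Wilson. From cross-validation to SURE: asymptotic risk of tuned regularized estimators. arXiv:2603.20388, 2026.
\bibitem[Armstrong et al.(2025)]{armstrong} T. Armstrong, P. Kline and L. Sun. Adapting to misspecification. \emph{Econometrica}, 93, 2025.
\bibitem[Bickel(1984)]{bickel} P. Bickel. Parametric robustness: small biases can be worthwhile. \emph{Ann. Statist.}, 12:864--879, 1984.
\bibitem[Brookhart and van der Laan(2006)]{brookhart} M. Brookhart and M. van der Laan. A semiparametric model selection criterion with applications to the marginal structural model. \emph{Comput. Statist. Data Anal.}, 50:475--498, 2006.
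\bibitem[Moreau(1965)]{moreau} J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bull. Soc. Math. France}, 93:273--299, 1965.
\bibitem[Oberst et al.(2022)]{oberst} M. Oberst, A. D'Amour, M. Chen, Y. Wang, D. Sontag and S. Yadlowsky. Understanding the risks and rewards of combining unbiased and possibly biased estimators, with applications to causal inference. arXiv:2205.10467, 2022.
\bibitem[Petrov(1995)]{petrov} V. Petrov. \emph{Limit Theorems of Probability Theory}. Oxford University Press, 1995.
\bibitem[Rockafellar and Wets(1998)]{rockafellar} R. T. Rockafellar and R. Wets. \emph{Variational Analysis}. Springer, 1998.
\bibitem[Rothenh\"ausler(2020)]{rothenhausler} D. Rothenh\"ausler. Model selection for estimation of causal parameters. arXiv:2008.12892, 2020.
\bibitem[Tukey(1958)]{tukey} J. Tukey. Bias and confidence in not-quite large samples. \emph{Ann. Math. Statist.}, 29:614, 1958.
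\bibitem[Vershynin(2018)]{vershynin} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[Yang et al.(2025)]{yang} X. Yang, L. Lin, S. Athey, M. I. Jordan and G. W. Imbens. Cross-validated causal inference: a modern method to combine experimental and observational data. arXiv:2511.00727, 2025.
\end{thebibliography}

\appendix
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

Section~\ref{pf:pre} sets up notation and two lemmas. Sections~\ref{pf:add}--\ref{pf:const} prove the results in the order in which they were stated.

\section{Preliminaries}\label{pf:pre}

For $f,g\in\R^K$, write $\bar f=K^{-1}\sum_kf_k$, $\ip fg=K^{-1}\sum_kf_kg_k$ and $\nk f=\ip ff^{1/2}$. Scalars are identified with constant vectors. Put
\[
u_k=x_k-x,\quad v_k=y_k-x,\quad q_k=p_{\hl}(x_k)-x,\quad J=T-x,\quad \kappa=\frac{2K-1}{K-1}\le3 .
\]
The inequality $\CV(\hl)\le\CV(0)$ reads $\nk{q-v}\le\nk{u-v}$, or equivalently
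\begin{equation}\label{eq:basic}
\nk q^2-2\ip qv\le\nk u^2-2\ip uv .
\end{equation}
In all examples, $\Theta\subseteq\R$ and $\beta(\theta)=\theta$.

\begin{lemma}[Monotonicity]\label{lem:mono}
Each $p_\lambda$ is nondecreasing. For a convex loss it is also $1$-Lipschitz.
\end{lemma}

\begin{proof}
This is clear for $\lambda\in\{0,1\}$. Otherwise put $t=\lambda/(1-\lambda)$, and let $\theta,\theta'$ be the minimizers at $\xi,\xi'$, with causal parameters $\beta,\beta'$. Add the inequality $(\beta-\xi)^2+tL(\theta)\le(\beta'-\xi)^2+tL(\theta')$ to its counterpart at $\xi'$. This gives $(\beta-\beta')(\xi-\xi')\ge0$.

For a convex loss, compare $\theta$ with $\theta+\epsilon(\theta'-\theta)$ and let $\epsilon\downarrow0$. We get $2(\beta-\xi)(\beta'-\beta)+t(L(\theta')-L(\theta))\ge0$. Adding the counterpart gives $(\beta-\beta')^2\le(\beta-\beta')(\xi-\xi')$.
\end{proof}

In particular, $q_k$ is a nondecreasing function of $u_k$, with $q_k\ge J$ when $u_k\ge0$ and $q_k\le J$ when $u_k\le0$.

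Under (Lin), let $S_k=\sum_{i\in B_k}h(X_i)$, and define
\[
z_k=\frac{S_k-\bar S}n,\qquad \eta_k=R_{B_k}-R_{[N]},\qquad \zeta_k=(K-1)(R_{[N]\setminus B_k}-R_{[N]}).
\]
Then $\bar z=0$ and
\begin{equation}\label{eq:dec}
v=z+\eta,\qquad (K-1)u=-z+\zeta .
\end{equation}
Set $s=\nk z/\sqrt{K-1}$ and $\rho=\nk\eta+\nk\zeta$.

\begin{lemma}[Moments]\label{lem:mom}
Assume (Lin) and let $r\ge2$. Then $\|\rho\|_r\le4Br/n$. For an absolute constant $C$, each of
\[
s,\qquad \bar y-\ts-b,\qquad \nk u,\qquad (\nk u\nk v)^{1/2},\qquad (\nk u\nk{y-\ts-b})^{1/2}
\]
has $L^r$ norm at most $CB\sqrt{r/N}$.
\end{lemma}

\begin{proof}
We use two standard facts \citep[Sections 2.5--2.8]{vershynin}. Let $\xi_1,\dots,\xi_m$ be independent with $\|\xi_i\|_r\le A\sqrt r$ for all $r\ge1$. Then $\|\sum(\xi_i-\E\xi_i)\|_r\le CA\sqrt{mr}$ and $\|\sum\xi_i^2\|_r\le CA^2(m+r)$.

By (Lin), $\|\eta_k\|_r$ and $\|\zeta_k\|_r$ are at most $2Br/n$, and $\|u_k\|_r\le3B\sqrt{r/N}$. Minkowski's inequality gives the bounds for $\rho$ and $\nk u$. The first fact gives the bound for $\bar y-\ts-b$.

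The two facts together show that $\nk z$ and $\nk{y-\ts}$ have $L^r$ norm at most $CB\sqrt{(K+r)/N}$. The same then holds for $\nk v$ and $\nk{y-\ts-b}$, and the bound for $s$ follows.

For the two products, use $\|(UV)^{1/2}\|_r^2\le\|U\|_r\|V\|_r$. If $r>N$, both factors are at most $CB\sqrt{r/N}$. If $r\le N$, then \eqref{eq:dec} bounds the $L^r$ norm of $\nk u$ by $CB(K^{-1}\sqrt{(K+r)/N}+r/N)$. The product of the norms is then at most
\[
CB^2\Big(\frac{K+r}{KN}+\frac rN\sqrt{\frac{K+r}N}\Big)\le C'B^2\frac rN. \qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{thm:add} and Corollary~\ref{cor:jack}}\label{pf:add}

\paragraph{The upper bound.}
Additivity gives $\bar v=0$ and $v=-(K-1)u$, so the right side of \eqref{eq:basic} equals $\kappa\hs^{\,2}$. If $v=0$, then $q\equiv J$ and hence $J=0$. Otherwise we may assume by symmetry that $J>0$. Let $P=\{k:v_k>0\}$ and $\alpha=|P|/K$, and let $M$ be the average of $v$ over $P$.

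For $k\notin P$ we have $q_k\ge J>0\ge v_k$, so $q_k^2-2q_kv_k\ge J^2-2Jv_k$. On $P$, the vectors $q$ and $v$ are oppositely ordered, and the average $Q$ of $q$ satisfies $Q\le J$. By Jensen's inequality and Chebyshev's sum inequality, the average of $q_k^2-2q_kv_k$ over $P$ is at least
\[
Q^2-2QM\ge J^2-2JM-(J-M)_+^2 .
\]
Summing over all folds and using $\bar v=0$, we obtain
\begin{equation}\label{eq:exact}
J^2-\alpha(J-M)_+^2\le\nk q^2-2\ip qv\le\kappa\hs^{\,2}.
\end{equation}

Let $m^2=K/(2(K-1))$ with $m>0$, so that $\kappa=1+2m^2$ and $\alpha\le(K-1)/K=1/(2m^2)$. The positive parts and the negative parts of $v$ have the same sum $A$. Hence $K(K-1)\hs^{\,2}\le2A^2$, and $M\ge A/(K-1)\ge m\hs$. Now \eqref{eq:exact} gives $f(J/\hs)\le\kappa$, where
\[
f(t)=t^2-\frac{(t-m)_+^2}{2m^2}
\]
is strictly increasing on $[0,\infty)$. We have $f(m)<\kappa$. For $t>m$, the equation $f(t)=\kappa$ reduces to $(t/m+K-1)^2=K^2+3K-2$, whose solution is $c_K$. Thus $J\le c_K\hs$.

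Let $t_0=2\sqrt2-1$. The quantity $f(t_0)-\kappa=t_0^2-\frac12(t_0/m-1)^2-1-2m^2$ is concave in $m\in[1/\sqrt2,1]$. Its values at the endpoints are $3/2-\sqrt2>0$ and $0$. Therefore $c_K\le t_0$.

For uncorrelated $y_k$ with a common mean, $\E\hs^{\,2}=\operatorname{Var}(x)$. The triangle inequality in $L^2$ then gives the risk bound.

\paragraph{Sharpness.}
Take $v=(1-(K-2)\epsilon,\epsilon,\dots,\epsilon,-1)$. Then $\alpha=(K-1)/K$, and $M/\hs\to m$ as $\epsilon\downarrow0$. Fix $t\in(m,c_K)$ and put $J_0=t\hs$. For small $\epsilon$ we have $J_0>M$ and $J_0^2-\alpha(J_0-M)^2<\kappa\hs^{\,2}$.

Let $\Theta=\{x+M,x+J_0\}$, and let $\lambda_1<1$ be the smallest positive element of $\Lambda$. Choose the two values of $L$ so that $p_{\lambda_1}$ jumps strictly between $\max_{k\in P}x_k$ and $x$. At $\lambda_1$ the centered fits are $M$ on $P$ and $J_0$ elsewhere. The first inequality in \eqref{eq:exact} is then an equality with $J_0$ in place of $J$, so $\CV(\lambda_1)<\CV(0)$.

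The jump lies to the left of the midpoint of $\Theta$, so $L$ favors $x+J_0$. Increasing $\lambda$ moves the jump further left. Every positive weight in $\Lambda$ therefore gives $p_\lambda(x)=x+J_0$, and $T-x=t\hs$. \qed

\paragraph{Proof of Corollary~\ref{cor:jack}.}
The modified estimates are additive with $\hs^{\,2}=(K-1)\nk{u-\bar u}^2$, so Theorem~\ref{thm:add} gives the first claim. By \eqref{eq:dec}, $\hs\le s+\rho/\sqrt{K-1}$. Lemma~\ref{lem:mom} and $n\sqrt{K-1}\ge\sqrt{N/2}$ give $\|\hs\|_2\le CB/\sqrt N$. \qed

\section{Proof of Theorem~\ref{thm:cvx}}\label{pf:cvx}

\subsection{The two bounds}

By Lemma~\ref{lem:mono}, $q=J+g$, where each $g_k$ lies between $0$ and $u_k$. In particular, $\nk g$ and $\nk{u-g}$ are at most $\nk u$.

\paragraph{Part (a).} Expanding $\nk{J+g-v}^2\le\nk{u-v}^2$ gives
\[
J^2+2J(\bar g-\bar v)\le\nk u^2-\nk g^2-2\ip{u-g}v\le\nk u^2+2\nk u\nk v .
\]
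Completing the square, $|J-\bar v|\le|\bar v|+3\nk u+(2\nk u\nk v)^{1/2}$. Since $J-\bar v=T-\bar y$ and $\bar v=\bar y-x$, we get
\begin{equation}\label{eq:cvxpath}
|T-\ts|\le2|b|+W,\qquad W=2|\bar y-\ts-b|+|x-\ts|+3\nk u+(2\nk u\nk v)^{1/2}.
\end{equation}
By Lemma~\ref{lem:mom}, $\|W\|_r\le CB\sqrt{r/N}$ for all $r\ge2$. Taking $r=2$ gives the $L^2$ bound. Markov's inequality with $r=\max\{2,\log(1/\delta)\}$ gives the tail bound.

\paragraph{Part (b).} Let $e=y-\ts-b$ and $J'=T-\ts-b$. The inequality $\CV(\hl)\le\CV(1)$ reads $\nk{J'+g-e}^2\le\nk e^2$. Hence $J'^2+2J'(\bar g-\bar e)\le2\nk u\nk e$, and so
\[
|J'|\le2|\bar e|+2\nk u+(2\nk u\nk e)^{1/2}.
\]
Lemma~\ref{lem:mom} gives $\|J'\|_2\le CB/\sqrt N$, which proves the claim. \qed

\subsection{Recovering the theorem of Yang et al.}\label{pf:recover}

Their Assumption (LinATE) requires $|h|\le B_h$. It also requires that, whenever $\delta<1/2$ and $|I|\ge B_*\log(1/\delta)$, with probability at least $1-\delta$,
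\[
|\widehat\tau_I-\ts|\le B_0\sqrt{\log(1/\delta)/|I|},\qquad |R_I|\le B_1\log(1/\delta)/|I| .
\]
Their loss is convex in our sense, since their Taylor expansions treat $\Theta$ as convex.

For the purpose of the proof, clip each $\widehat\tau_I$ to $[\ts-A,\ts+A]$ with $A=B_0/\sqrt{B_*}$. If $|I|\ge B_*\log(1/\delta)$, the clipping is inactive on the event above. Otherwise, the clipped error and remainder are at most $A$ and $A+B_h$, so the same two bounds hold with a larger $B_1$. The clipped estimator thus satisfies these tail bounds for all $\delta<1/2$, and integrating them gives (Lin).

Under \eqref{eq:old} with a large enough constant, $K\le\sqrt N$ and $n\ge B_*\log((4K+2)/\delta)$. With probability at least $1-\delta/2$, none of the $2K+1$ estimates is then clipped. On that event \eqref{eq:cvxpath} holds with the $b$ and $W$ of the clipped estimator. Therefore $(T-\ts)^2\le C\log(1/\delta)/N$ with probability at least $1-\delta$. Their additional constant bound on the error follows from boundedness of $\Theta$ and $\ts$.

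\section{Proof of Theorem~\ref{thm:any}}\label{pf:any}

Define
\[
a=\frac1K\sum_k|z_k|,\qquad G=\sqrt\kappa\,s+2\rho,\qquad \cE=\{\rho<a/4\}.
\]
These quantities do not depend on the loss. Part (a) rests on two lemmas, which we prove below.

\begin{lemma}\label{lem:path}
On $\cE$, every loss satisfies $|J|\le G+\rho+2G^2/a\le6G$.
\end{lemma}

\begin{lemma}\label{lem:small}
For $C=C(B,\sigma)$, the probability $\P(\cE^c)$ is at most $Cn^{-1/2}$ if $K=2$, at most $Cn^{-1}$ if $3\le K\le5$, and at most $Cn^{-2}$ if $K\ge6$.
\end{lemma}

We always have $(T-\ts)^2\le(x-\ts)^2+D^2$. Using this on $\cE^c$, and Lemmas~\ref{lem:path} and~\ref{lem:mom} on $\cE$, we obtain
\[
\E(T-\ts)^2\le CB^2(1/N+1/n^2)+D^2\,\P(\cE^c).
\]
Lemma~\ref{lem:small} now gives part (a), since $n=N/K$.

\subsection{Proof of Lemma~\ref{lem:path}}

Let $w=(K-1)(u-\bar u)$. By \eqref{eq:dec}, $v+w=\eta+\zeta-\bar\zeta$, so $\nk{v+w}\le\rho$. The left side of \eqref{eq:basic} is therefore at least $(\nk q-\rho)^2-\rho^2+2\ip qw$. The right side is at most
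\[
\nk u^2+2\nk u\nk v\le\frac{\kappa(\nk z+\rho)^2}{K-1}\le\kappa(s+\rho)^2 .
\]
Since $\kappa\le3$, we have $\kappa(s+\rho)^2+\rho^2\le G^2$. Hence
\begin{equation}\label{eq:G}
(\nk q-\rho)^2+2\ip qw\le G^2 .
\end{equation}

By monotonicity, every term in
\[
\ip qw=\frac{K-1}{2K^2}\sum_{j,k}(q_j-q_k)(u_j-u_k)
\]
is nonnegative. Keep only the pairs with $u_j\ge0>u_k$ and their transposes. Each such term is at least $(J-q_k)u_j$. Since $J-q_k\le0$ when $u_k\ge0$, we get
\[
\ip qw\ge(K-1)\,\overline{u_+}\cdot\frac1K\sum_{k:u_k<0}(J-q_k)\ge(K-1)\,\overline{u_+}\,(J-\bar q).
\]
In the same way, $\ip qw\ge(K-1)\overline{u_-}(\bar q-J)$. Here $u_\pm$ are the positive and negative parts of $u$.

By \eqref{eq:dec} and $\bar z=0$, we have $(K-1)\overline{u_\pm}\ge a/2-\rho>a/4$ on $\cE$. Together with \eqref{eq:G}, this gives $|J-\bar q|\le2G^2/a$ and $|\bar q|\le\nk q\le G+\rho$. The first inequality follows.

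The positive parts and the negative parts of $z$ each sum to $Ka/2$. Thus $\sum z_k^2\le K^2a^2/2$, and $s\le a$. On $\cE$ we therefore have $G\le(\sqrt3+\frac12)a\le\frac94a$. As $\rho\le G/2$, the second inequality follows. \qed

\subsection{Proof of Lemma~\ref{lem:small}}

We use the Berry--Esseen theorem \citep[Chapter 5]{petrov}. For independent centered $\xi_i$ with total variance $V$, the Kolmogorov distance between the laws of $\sum\xi_i$ and $\mathcal N(0,V)$ is at most $CV^{-3/2}\sum\E|\xi_i|^3$. It gives
\begin{equation}\label{eq:BE}
\sup_{c\in\R}\P(|S_j-c|\le t)\le C(1+t)/\sqrt n\qquad(t\ge0).
\end{equation}

\paragraph{The case $K\ge4$.}
By Lemma~\ref{lem:mom} and Markov's inequality, there is $t=C\log(en)\ge1$ with $\P(4n\rho>t)\le n^{-2}$. It remains to bound $\P(na\le t)$.

Let $m=\min\{K,6\}$. If $na\le t$, the average of $\sum_{k\in F}|S_k-\bar S|$ over the $m$-element sets $F\subseteq[K]$ is at most $mt$. For at least half of these sets, the numbers $(S_k)_{k\in F}$ then have range at most $2mt$. For a fixed $F$, this has probability at most $(Ct/\sqrt n)^{m-1}$, by conditioning on one of the $S_k$ and applying \eqref{eq:BE} to the others. Markov's inequality gives
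\[
\P(na\le t)\le2\big(C\log(en)/\sqrt n\big)^{m-1}.
\]
This is $O(n^{-1})$ for $m\ge4$ and $O(n^{-2})$ for $m=6$.

\paragraph{The case $K\le3$.}
Let $\Delta=\max_kS_k-\min_kS_k$. On $\cE^c$ we have $\Delta\le Kna\le4Kn\rho\le72n\max_I|R_I|$, where $I$ ranges over the nonempty unions of folds. Fix such an $I$ and put $W=72n|R_I|$, so that $\|W\|_2\le C$. It suffices to show that $\P(\Delta\le W)\le Cn^{-(K-1)/2}$.

We claim that, for random variables $U$ and $V\ge0$,
\begin{equation}\label{eq:swap}
\E\big[V\mathbf 1\{|S_j-U|\le W\}\big]\le Cn^{-1/2}\,\E[V(1+W)]+Cn^{-2}\|V\|_2
\end{equation}
in each of the following situations:
\begin{enumerate}
\item[(i)] $U,V,W$ do not depend on fold $j$;
\item[(ii)] $U,V,W$ are invariant under exchanges of observations between fold $j$ and another fold $k$.
\end{enumerate}

In situation (i), apply \eqref{eq:BE} conditionally on the other folds. In situation (ii), pair the observations of the two folds, and condition on everything except the order within each pair. Then $U,V,W$ are fixed, and $S_j$ is a constant plus $\frac12\sum_{i\le n}\epsilon_i\delta_i$. Here the $\epsilon_i$ are independent random signs, and the $\delta_i$ are the absolute differences of $h$ within pairs.

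The $\delta_i$ are i.i.d.\ with $\E\delta_i^2=2\sigma^2$, and their moments are bounded in terms of $B$. By Markov's inequality with eighth moments, $\sum\delta_i^2\ge n\sigma^2$ and $\sum\delta_i^3\le Cn$ outside an event of probability $Cn^{-4}$. Outside that event, the Berry--Esseen theorem bounds the conditional probability of $\{|S_j-U|\le W\}$ by $C(1+W)/\sqrt n$. On that event, use the Cauchy--Schwarz inequality. This proves \eqref{eq:swap}.

Relabel the folds so that $I=B_1\cup\dots\cup B_i$. By symmetry of the estimator, $W$ is invariant under exchanges within $I$. For $K=2$, apply \eqref{eq:swap} once with $V=1$ and $j=2$. Take $U=S_1$ if $i=1$, and $U=\bar S$ if $i=2$.

For $K=3$, the event $\{\Delta\le W\}$ is contained in the intersection of the two events in the relevant row of this table:
\begin{center}
\begin{tabular}{lll}
\toprule
 & first event & second event\\
\midrule
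$i=1$ & $|S_3-S_1|\le W$, by (i) & $|S_2-S_1|\le W$, by (i)\\
$i=2$ & $|S_3-S_1|\le W$, by (i) & $|S_2-\frac12(S_1+S_2)|\le W$, by (ii)\\
$i=3$ & $|S_2-\frac12(S_1+S_2)|\le W$, by (ii) & $|S_3-\bar S|\le W$, by (ii)\\
\bottomrule
\end{tabular}
\end{center}
Every use of (ii) has $k=1$. Apply \eqref{eq:swap} to the first event, with $V$ the indicator of the second. Then apply it to the second event, with $V=1+W$. The result is
\[
\P(\Delta\le W)\le Cn^{-1}\E(1+W)^2+Cn^{-2}\le C'/n . \qquad\qed
\]

\subsection{Proof of part (b)}

The example satisfies (Lin) with $h(X)=X$ and $R_I=-3/|I|$. All estimates lie in $[-4,1]$, and $b=-3K/N$.

\paragraph{Convex losses.}
First take $\Theta=\{5\}$. Since $|y_k-x_k|\le2+3/n<5-y_k$, we have $\hl=0$, and so $\E T^2\ge1/N$. Next take $\Theta=[-5,5]$ and $L(\theta)=(\theta-b)^2$. Theorem~\ref{thm:cvx}(b) gives $\|T\|_2\ge3K/N-C/\sqrt N$. The larger of the two risks is at least $c(1/N+K^2/N^2)$.

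\paragraph{Two folds.}
Let $\Theta=[-5,5]$ and $M=200N^2$. Put $L(\theta)=\theta^2$ for $\theta<5$, and $L(5)=-M$. For $\xi\in[-4,1]$ and $\lambda<1$, direct comparison shows that $p_\lambda(\xi)=5$ if
\[
\phi(\xi,\lambda):=(5-\xi)^2-\lambda\xi^2-\frac{M\lambda}{1-\lambda}<0,
\]
and $p_\lambda(\xi)=(1-\lambda)\xi$ otherwise. Also, $p_1\equiv5$. The function $\phi$ is strictly decreasing in both arguments. Its root $\lambda^*(\xi)\in(0,81/M]$ is therefore strictly decreasing in $\xi$.

Consider the event $\{S_1-S_2=2\}$, whose probability is $2^{-N}\binom N{n+1}\ge c/\sqrt N$. On this event,
\[
x_1=y_2,\qquad x_2=y_1,\qquad y_1-y_2=4/N,\qquad x=y_1+1/N .
\]
For $\lambda\le\lambda^*(y_1)$,
\[
\CV(\lambda)=\frac{16}{N^2}(1-\lambda)+\frac{\lambda^2}2(y_1^2+y_2^2).
\]
Its derivative is at most $-16/N^2+32\cdot81/M<0$. For $\lambda>\lambda^*(y_1)$, one of the fits equals $5$, so $\CV(\lambda)\ge8>\CV(0)$. The unique minimizer is thus $\hl=\lambda^*(y_1)$. This exceeds $\lambda^*(x)$, so $T=5$. Hence $\E T^2\ge25c/\sqrt N$. \qed

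\section{Proof of Theorem~\ref{thm:const}}\label{pf:const}

Translate so that $\ts=0$, and put $\eps=\sigma/\sqrt N$. By (Lin), $x/\eps$ converges in distribution to $Z\sim\mathcal N(0,1)$.

\subsection{Part (a)}

Here $n\to\infty$ and $1/n=o(\eps)$. The variables $S_k/\sqrt n$ are i.i.d.\ and asymptotically normal, with bounded fourth moments. The law of large numbers and Lemma~\ref{lem:mom} give, in probability,
\[
s/\eps\to1,\qquad \sqrt n\,a\to\sigma\sqrt{2/\pi},\qquad \rho/\eps\to0 .
\]
In particular, $a/\eps\to\infty$ and $G/\eps\to\sqrt2$.

\paragraph{The upper bound.}
By Lemma~\ref{lem:path}, $|T|\le|x|+(G+\rho+2G^2/a)$ on $\cE$. This bound does not depend on the loss, and it equals $|x|+(\sqrt2+o_P(1))\eps$. On $\cE$ it is at most $|x|+6G$, whose $L^4$ norm is $O(\eps)$. This gives uniform integrability. By Lemma~\ref{lem:small},
\[
\E[T^2\mathbf 1_{\cE^c}]\le D^2\,\P(\cE^c)+\|x\|_4^2\,\P(\cE^c)^{1/2}=o(\eps^2).
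\]
The limit superior is therefore at most $\E(|Z|+\sqrt2)^2=3+4/\sqrt\pi$.

\paragraph{The lower bound.}
Fix $0<\omega<\gamma$ with $\gamma+\omega<\sqrt2$. By \eqref{eq:dec},
\[
|\bar v|\le\rho=o_P(\eps),\qquad \nk u=o_P(\eps),\qquad \ip uv=-s^2+O(s\rho+\rho^2).
\]
Suppose that all $K$ fits at some weight $\lambda$ equal $x+J_1$, where $|J_1|\le(\gamma+\omega)\eps$. Then
\begin{equation}\label{eq:flat}
\CV(\lambda)-\CV(0)=J_1^2-2J_1\bar v-\nk u^2+2\ip uv=J_1^2-(2+o_P(1))\eps^2,
\end{equation}
which is negative with probability tending to one.

If the loss may be random, let $\Theta$ consist of the single point $x+\gamma\eps\operatorname{sign}(x)$, clipped to $[-D,D]$. By \eqref{eq:flat}, $|T|=|x|+\gamma\eps$ with probability tending to one.

For a nonrandom loss, let $\Lambda$ be finite with smallest positive element $\lambda_1<1$. Write $t(\lambda)=\lambda/(1-\lambda)$, and take
\[
\Theta=\omega\eps\mathbb Z\cap[-D,D],\qquad L(\theta)=-2\gamma\eps|\theta|/t(\lambda_1).
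\]
For $\xi\ne0$ and $0<\lambda<1$, completing the square shows that $p_\lambda(\xi)$ is a point of $\Theta$ nearest to $\xi+\gamma\eps\operatorname{sign}(\xi)\,t(\lambda)/t(\lambda_1)$. Also, $|p_1|=\max\Theta$. Every positive $\lambda\in\Lambda$ thus satisfies
\[
|p_\lambda(x)|\ge\min\{|x|+\gamma\eps,D\}-\omega\eps .
\]
In units of $\eps$, the jumps of $p_{\lambda_1}$ lie in a fixed discrete set. Moreover, \eqref{eq:dec} gives
\[
\big\|\max_k|u_k|\big\|_4\le K^{1/4}\max_k\|u_k\|_4=O\big(K^{-3/4}n^{-1/2}\big)=o(\eps).
\]
Since $Z$ has no atoms, all $K$ fits at $\lambda_1$ equal $p_{\lambda_1}(x)$ with probability tending to one. Then \eqref{eq:flat} shows that $\hl\ne0$. So $|T|\ge|x|+(\gamma-\omega)\eps$ with probability tending to one.

In both cases, Fatou's lemma gives $\liminf\E T^2/\eps^2\ge\E(|Z|+\gamma-\omega)^2$. Let $\omega\downarrow0$ and $\gamma\uparrow\sqrt2$. \qed

\subsection{Part (b)}

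For a loss in $\mathcal S$, let $\ell(\xi)=\min\{L(\theta):\theta_1=\xi\}$, and let $o$ be the minimizer of $\ell$. By the implicit function theorem, the constrained minimizer is Lipschitz in $\xi$, and $\ell''(\xi)$ is the Schur complement of the Hessian at that minimizer. Hence $b_2\le\ell''\le B_2$, and $\ell''$ is Lipschitz, uniformly over $\mathcal S$.

Take any sequence of losses in $\mathcal S$, and pass to a subsequence along which $o/\eps\to\mu\in[-\infty,\infty]$. Define
\[
\Delta=-\frac{\ell'(x)}{\ell''(x)},\qquad w(\lambda)=\frac{\lambda\ell''(x)}{2(1-\lambda)+\lambda\ell''(x)} .
\]
The map $w$ is a bijection of $[0,1]$.

\paragraph{Reduction to a quadratic loss.}
The centered fit $q_k(\lambda)=p_\lambda(x_k)-x$ is the root in $t$ of
\[
\frac{2(1-\lambda)(t-u_k)+\lambda\ell'(x+t)}{2(1-\lambda)+\lambda\ell''(x)}=t-\widetilde q_k(\lambda)+O(t^2),
\]
where $\widetilde q(\lambda)=(1-w(\lambda))u+w(\lambda)\Delta$. The left side has derivative at least $b_2/B_2$. Evaluating it at $t=q_k$ and at $t=\widetilde q_k$ gives
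\begin{equation}\label{eq:quad}
|q_k(\lambda)-\widetilde q_k(\lambda)|\le C\min\{q_k(\lambda)^2,\widetilde q_k(\lambda)^2\}.
\end{equation}
The same argument with $u_k$ replaced by $0$ gives $|J-w(\hl)\Delta|\le C(w(\hl)\Delta)^2$.

Let $\Pi$ be the projection of $v$ onto the segment from $u$ to $\Delta$ in $\R^K$. Both $\Pi$ and $q(\hl)$ are within $\nk{u-v}$ of $v$, so both are $O_P(\eps)$. Apply \eqref{eq:quad} at $\hl$ and at the weight that gives $\Pi$. The optimality of $\hl$ and the projection inequality yield
\[
\nk{\widetilde q(\hl)-\Pi}^2\le\nk{\widetilde q(\hl)-v}^2-\nk{\Pi-v}^2=O_P(\eps^3).
\]
Now average over $k$. Since $\bar u=\bar\zeta/(K-1)=O_P(\eps^2)$, we get $w(\hl)\Delta=\bar\Pi+o_P(\eps)$. Therefore $J=\bar\Pi+o_P(\eps)$.

\paragraph{The limit.}
By the mean value theorem, $\Delta=(o-x)\ell''(\xi)/\ell''(x)$ for some $\xi$ between $o$ and $x$. The ratio of second derivatives is bounded below, and it tends to one if $\mu$ is finite. The central limit theorem and \eqref{eq:dec} give
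\[
(x,\Delta,v,u)/\eps\ \Longrightarrow\ \big(Z,\ \mu-Z,\ V,\ -V/(K-1)\big).
\]
Here $V$ is a Gaussian vector independent of $Z$, with $\bar V=0$ and $\nk V^2=(K-1)S^2$.

The projection $\Pi$ is homogeneous and continuous in $(u,v,\Delta)$. Continuity extends to $\Delta=\pm\infty$, where the segment becomes a half-line. When $\bar v=0$ and $v=-(K-1)u$, the projection has weight $\min\{1,K\nk u^2/(\Delta^2+\nk u^2)\}$. Hence
\[
T/\eps\Longrightarrow Z+\psi_K(\mu-Z,S),
\]
with the convention $\psi_K(\pm\infty,s)=0$.

By \eqref{eq:cvxpath}, $T/\eps$ is bounded in $L^4$. Thus $\E T^2/\eps^2$ converges along the subsequence to $r(\mu):=\E(Z+\psi_K(\mu-Z,S))^2$. By dominated convergence, $r(\pm\infty)=\lim_{\mu\to\pm\infty}r(\mu)$. The limit superior of the worst-case risk ratio is therefore at most $\sup_{\mu\in\R}r(\mu)$. Quadratic losses with $o=\mu\eps$ attain each value $r(\mu)$ in the limit, which gives the matching lower bound. \qed

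\end{document}
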